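# A replacement proof of Schuhmacher's Poisson process approximation bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuhmacher (2005) bounded the Barbour–Brown distance between a stretched and compressed ρ-mixing point process and a Poisson process. His proof reduces the problem to a theorem obtained by Stein's method for point processes. We give a short, self-contained proof by a finite telescoping sum: the process is replaced by a Poisson process one block at a time, and the blocks already replaced smooth the test function. The proof also shows that one of the six terms in the original bound is unnecessary.

## 1. Introduction

### Setting

Let $S\subset\mathbb R^D$ be a Borel set with a metric $d_0\le1$ inducing its usual topology. Write $|\omega|$ for the number of points of a finite point measure $\omega$ on $S$, counted with multiplicity. Put $d_1(\omega,\omega')=1$ if $|\omega|\ne|\omega'|$, put $d_1(0,0)=0$, and otherwise put

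$$
d_1\Big(\sum_{j=1}^k\delta_{x_j},\sum_{j=1}^k\delta_{y_j}\Big)=\min_{\pi}\frac1k\sum_{j=1}^k d_0(x_j,y_{\pi(j)}),
$$

where $\pi$ ranges over permutations. The Barbour–Brown distance $d_2(\mathcal L\xi,\mathcal L\eta)$ is the supremum of $|\mathbb Eg(\xi)-\mathbb Eg(\eta)|$ over all $g$ that are 1-Lipschitz for $d_1$. It is at most 1.

Let $D=D_1+D_2$ with $D_1,D_2\ge1$, and let $w=w(T)\to\infty$ with $w=O(T)$. Define

$$
\theta_T(\mathbf s,\mathbf t)=(w^{1/D_1}\mathbf s,\;T^{-1/D_2}\mathbf t),\qquad J=[-1,1)^D,
$$

$$
J_T=\theta_T^{-1}(J)=A_T\times[-T^{1/D_2},T^{1/D_2})^{D_2},\qquad A_T=[-w^{-1/D_1},w^{-1/D_1})^{D_1}.
$$

Let $\mu_1$ be Lebesgue measure on $\mathbb R^{D_1}$. Let $\mu_2$ be either Lebesgue measure on $\mathbb R^{D_2}$ or counting measure on $(\mathbb Z+\frac12)^{D_2}$. In the second case $T^{1/D_2}$ is assumed to be an integer.

Let $\xi$ be a point process on $\mathbb R^D$ with expectation measure $\nu$, and let $\eta$ be a Poisson process with the same expectation measure. We use the following hypotheses from [7].

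**(C1) Density.** The measure $\nu$ has a density $p$ with respect to $\mu_1\otimes\mu_2$, and $0<\iota\le p\le\kappa<\infty$ on every $J_T$.

**(C2) Orderliness.** There is a continuous $\alpha:[0,\infty)\to[0,\infty)$ with $\alpha(0)=0$ such that every rectangle $R=[\mathbf a,\mathbf b)\times[\mathbf c,\mathbf d)$ satisfies

$$
\mathbb E\big[\xi(R)^2\,1_{\{\xi(R)\ge2\}}\big]\le V(R)\,\alpha(V(R)),\qquad V(R):=\mu_1([\mathbf a,\mathbf b))\,\mu_2([\mathbf c,\mathbf d+\mathbf 1)).
$$

**(C3) Mixing.** There are a rectangle $A$ containing the sets $A_T$ and a function $\beta$ such that, for all $\mathbf c<\mathbf d$ and $t\ge0$,

$$
\rho\big(\xi|_{A\times[\mathbf c,\mathbf d)},\ \xi|_{A\times[\mathbf c-t\mathbf 1,\mathbf d+t\mathbf 1)^c}\big)\le\beta(t).
$$

Here $\rho(X,Y)$ is the supremum of the absolute correlations between square-integrable functions of $X$ and of $Y$. The paper [7] also assumes that $\beta$ decreases at a certain rate, which we do not need.

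### The theorem

Give $J$ the Euclidean metric truncated at 1, and write

$$
d(T)=d_2\big(\mathcal L(\xi\theta_T^{-1}|_J),\mathcal L(\eta\theta_T^{-1}|_J)\big),\qquad \ell=1+\max\{0,\log(T/w)\}.
$$

**Theorem 1.** *Assume (C1)–(C3). There is a constant $K$ such that, for all sufficiently large $T$, all integers $m\ge0$ and all real $h\ge1$, with $M=(2m+1)^{D_2}$,*

$$
d(T)\le K\left[\frac1{h^{1/D_1}}+\frac1{T^{1/D_2}}+\ell\,\frac Mw+\ell\,\alpha\Big(\frac{2^DM}{w}\Big)+\sqrt{Th}\,\beta(m)\right].\tag{1}
$$

Schuhmacher's principal theorem [7, Theorem 2.A] has these five terms, with $M$ written as the comparable quantity $m^{D_2}+1$. It also has a sixth term,

$$
\frac Tw\,\alpha\Big(\frac{2^{D_2}}{wh}\Big).\tag{2}
$$

Theorem 1 therefore implies it, for every choice of $m=m(T)$ and $h=h(T)$.

### Previous work

Ellis [6] proved a qualitative limit theorem in this setting. To my knowledge, the bound in [7] is the best one previously known under these hypotheses, and the proof given there is its only published proof.

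That proof replaces $\xi$ by a process of cell-occupation indicators, and $\eta$ by a discrete Poisson process with modified intensities. It estimates the errors caused by these changes and then applies Theorem 10.F of Barbour, Holst and Janson [2]. That theorem supplies the essential factors of order $\lambda^{-1/2}$ and $\lambda^{-1}\log\lambda$, where $\lambda$ is the expected number of points. Its proof, following Barbour and Brown [1], solves a Stein equation by means of a spatial immigration–death process and bounds the differences of the solution by coupling.

For related problems, the reduction to indicators has been avoided by using Palm theory (Chen and Xia [4, 5]) or point process densities (Schuhmacher [8]). Those arguments still rest on the Stein equation and the estimates for its solution.

### What is new

- **No approximation theorem is used.** There is no Stein equation, auxiliary Markov process or Palm distribution. The two factors above come from summing $(1+a)^{-1/2}$ and $(1+a)^{-1}$ along a telescoping sum. From point process theory we use only the construction of a Poisson process from i.i.d. points and its independence on disjoint sets.
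- **Counts are never truncated to indicators.** We only round positions inside the test function. So there are no lost points and no modified intensities to control.
- **The term (2) disappears.** This weakens the conditions for convergence in [7] (Corollary 4).

The replacement idea is Lindeberg's. Boutsikas and Vaggelatou [3] combined it with Poisson smoothing for sums of independent or $k$-dependent integer-valued variables. The device in Lemma 2 of moving an added point to a random location is borrowed from proofs of the Stein factor bounds; see the proof of Proposition 3.H in [9]. The sizes of the blocks and cells in Section 4 are those of [7].

## 2. Adding a Poisson process smooths a function

Write $\Delta_xF(\omega)=F(\omega+\delta_x)-F(\omega)$ and $(k)_2=k(k-1)$.

**Lemma 2.** *Let $f$ be a measurable function of finite point measures such that, for all $\omega,x,y$,*

$$
|f(\omega)|\le\frac12,\qquad |f(\omega+\delta_x)-f(\omega+\delta_y)|\le\frac1{|\omega|+1}.\tag{3}
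$$

*Let $\zeta$ be any Poisson process with $\mathbb E|\zeta|=a<\infty$, and put $F(\omega)=\mathbb Ef(\omega+\zeta)$. Then*

$$
|\Delta_xF|\le\frac2{\sqrt{1+a}},\qquad|\Delta_x\Delta_yF|\le\frac7{1+a}.
$$

*Proof.* If $a\le5/2$, the trivial bounds 1 and 2 suffice, so let $a>5/2$. Write $\zeta=\sum_{j=1}^N\delta_{X_j}$, where $N$ is Poisson with mean $a$ and independent of the i.i.d. sequence $X_1,X_2,\dots$. Fix $\omega$ and put

$$
\phi(k)=\mathbb Ef(\omega+\delta_{X_1}+\dots+\delta_{X_k}).
$$

Let $\tau$ be a fixed configuration of $k$ points. Move them one at a time to $X_{N+1},\dots,X_{N+k}$. By (3), each move changes $f(\omega+\zeta+\tau)$ by at most $1/(N+1)$, which has mean $(1-e^{-a})/a$. Hence

$$
|F(\omega+\tau)-\mathbb E\phi(N+k)|\le k/a.
$$

The form of the Poisson probabilities gives

$$
\mathbb E\phi(N+1)=\frac{\mathbb E[N\phi(N)]}{a},\qquad \mathbb E\phi(N+2)=\frac{\mathbb E[(N)_2\,\phi(N)]}{a^2}.
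$$

Since $|\phi|\le\frac12$ and $(N)_2-2aN+a^2=(N-a)^2-N$, it follows that

$$
|\Delta_xF(\omega)|\le\frac1a+\frac{\mathbb E|N-a|}{2a}\le\frac3{2\sqrt a},
\qquad
|\Delta_x\Delta_yF(\omega)|\le\frac4a+\frac{\mathbb E[(N-a)^2+N]}{2a^2}=\frac5a.
$$

For $a>5/2$ these imply the stated bounds. ∎

The bounds depend only on the expected number of points of $\zeta$, not on their location. Poisson points in one part of space therefore smooth out changes made in another part.

## 3. Replacing one block at a time

In this section $\xi$ is any point process on $(S,d_0)$ whose expectation measure $\nu$ has total mass $\lambda\in(0,\infty)$, and $\eta$ is Poisson with expectation measure $\nu$. All sets are Borel, and $\operatorname{sd}$ denotes standard deviation.

**Proposition 3.** *Partition $S$ into blocks $B_1,\dots,B_n$, and partition each block into finitely many cells $C$ of diameter at most $\varepsilon$. Suppose that each $B_i$ is contained in a set $U_i\subset S$ such that*

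$$
\mathbb E(\xi(U_i))_2+\nu(U_i)^2\le b,\qquad
\sum_{C\subset B_i}\operatorname{sd}\xi(C)\le s,\qquad
\rho(\xi|_{B_i},\xi|_{S\setminus U_i})\le r.
$$

*Then*

$$
d_2(\mathcal L\xi,\mathcal L\eta)\le2\varepsilon+7b\Big(1+\frac n\lambda\log(1+\lambda)\Big)+2rs\Big(1+\frac{2n}{\sqrt\lambda}\Big).\tag{4}
$$

*Proof.* Let $g$ be 1-Lipschitz for $d_1$. Since $d_1\le1$, we may subtract a constant and assume $|g|\le\frac12$. Choose a representative point in each cell. Put $f(\omega)=g(\bar\omega)$, where $\bar\omega$ is obtained by moving every point to the representative of its cell, keeping multiplicities. Then $f$ satisfies (3), depends only on the cell counts, and differs from $g$ by at most $\varepsilon$. It remains to bound $|\mathbb Ef(\xi)-\mathbb Ef(\eta)|$ by the last two terms of (4).

**The telescoping sum.** Number the blocks in decreasing order of $\nu$-mass, so that

$$
a_i:=\nu(B_1\cup\dots\cup B_{i-1})\ge(i-1)\lambda/n.\tag{5}
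$$

Take $\eta$ independent of $\xi$, and let $\xi_i,\eta_i$ be the restrictions to $B_i$. Put

$$
\xi_{>i}=\sum_{j>i}\xi_j,\qquad F_i(\omega)=\mathbb Ef(\omega+\eta_1+\dots+\eta_{i-1}).
$$

Replace $\xi_1,\xi_2,\dots$ in turn by $\eta_1,\eta_2,\dots$. Since $\eta_1+\dots+\eta_{i-1}$ is independent of $(\xi,\eta_i)$,

$$
\mathbb Ef(\xi)-\mathbb Ef(\eta)=\sum_{i=1}^ne_i,\qquad e_i=\mathbb E\big[F_i(\xi_{>i}+\xi_i)-F_i(\xi_{>i}+\eta_i)\big].
$$

**One term.** Fix $i$. By Lemma 2, the first and second differences of $F_i$ are bounded by

$$
c_1=\frac{2}{\sqrt{1+a_i}},\qquad c_2=\frac{7}{1+a_i}.
$$

For any configurations $\omega$ and $\tau$ we have the Taylor estimate

$$
\Big|F_i(\omega+\tau)-F_i(\omega)-\int\Delta_xF_i(\omega)\,\tau(dx)\Big|\le\frac{c_2}2\,(|\tau|)_2.\tag{6}
$$

Indeed, add the points of $\tau$ one at a time. The increment due to the $k$th point $x$ differs from $\Delta_xF_i(\omega)$ by at most $(k-1)c_2$.

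Now write $\xi_{>i}=\omega+\sigma$, where $\omega$ is the part outside $U_i$ and $\sigma$ is the part inside. We apply (6) with $\tau=\sigma+\xi_i$ and with $\tau=\sigma+\eta_i$. In both cases $\mathbb E(|\tau|)_2\le b$. In the first case this holds because $|\tau|\le\xi(U_i)$. In the second, independence and $\mathbb E|\sigma|+\nu(B_i)\le\nu(U_i)$ give

$$
\mathbb E(|\tau|)_2=\mathbb E(|\sigma|)_2+2\nu(B_i)\,\mathbb E|\sigma|+\nu(B_i)^2\le\mathbb E(\xi(U_i))_2+\nu(U_i)^2.
$$

The function $x\mapsto\Delta_xF_i(\omega)$ is constant on each cell $C$; call its value $G_C$. This random variable is a function of $\xi|_{S\setminus U_i}$, and $|G_C|\le c_1$. When we subtract the two expansions, $F_i(\omega)$ and the integral against $\sigma$ cancel. Thus

$$
|e_i|\le c_2b+\sum_{C\subset B_i}\big|\mathbb E[G_C\,(\xi(C)-\eta(C))]\big|.
$$

The variable $\eta(C)$ is independent of $G_C$ and has the same mean as $\xi(C)$. So each summand equals $|\operatorname{cov}(G_C,\xi(C))|$, which is at most $r\,c_1\operatorname{sd}\xi(C)$. Therefore

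$$
|e_i|\le\frac{7b}{1+a_i}+\frac{2rs}{\sqrt{1+a_i}}.
$$

**Summation.** By (5), every decreasing function $\psi\ge0$ satisfies

$$
\sum_{i=1}^n\psi(a_i)\le\psi(0)+\frac n\lambda\int_0^\lambda\psi(a)\,da.
$$

For $\psi(a)=(1+a)^{-1}$ the integral is $\log(1+\lambda)$. For $\psi(a)=(1+a)^{-1/2}$ it is at most $2\sqrt\lambda$. This proves (4). ∎

## 4. Proof of Theorem 1

We apply Proposition 3 to $\xi|_{J_T}$ on $S=J_T$, with $d_0(x,y)=\min\{1,|\theta_Tx-\theta_Ty|\}$. The left side of (4) is then $d(T)$. All cubes below are half-open.

**Blocks.** Cover $[-T^{1/D_2},T^{1/D_2})^{D_2}$ by

$$
n=\big\lceil 2T^{1/D_2}/(2m+1)\big\rceil^{D_2}
$$

disjoint cubes $Q_i$ of side $2m+1$. Let $Q_i^+$ be the concentric cube of side $4m+1$, and set

$$
B_i=(A_T\times Q_i)\cap J_T,\qquad U_i=(A_T\times Q_i^+)\cap J_T.
$$

By (C3) we may take $r=\beta(m)$.

**Cells.** Cover $A_T$ by $\lceil2h^{1/D_1}\rceil^{D_1}\le3^{D_1}h$ disjoint cubes of side $(wh)^{-1/D_1}$, and cut each $Q_i$ into $M$ unit cubes. The cells are the nonempty intersections of $J_T$ with products of a cube of the first kind and a cube of the second kind. Each block has at most $3^{D_1}hM$ cells, and we may take

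$$
\varepsilon=\sqrt{D_1}\,h^{-1/D_1}+\sqrt{D_2}\,T^{-1/D_2}.
$$

**Moments.** If $R$ is a rectangle and $E\subset R\cap J_T$, then (C1) and (C2) give

$$
\nu(E)\le\kappa V(R),\qquad\mathbb E(\xi(E))_2\le V(R)\,\alpha(V(R)).
$$

For either choice of $\mu_2$, a cube of integer side $k$ has $\mu_2$-measure $k^{D_2}$. Hence $A_T\times Q_i^+$ has $V$-value $v:=2^DM/w$, and the product defining a cell has $V$-value $u:=2^{D_2}/(wh)$. Since $\operatorname{Var}\xi(C)\le\nu(C)+\mathbb E(\xi(C))_2$, we may take

$$
b=v\,\alpha(v)+\kappa^2v^2,\qquad s=3^{D_1}hM\sqrt{u\,(\kappa+\alpha(u))}.
$$

With these values, (4) is a bound for $d(T)$ with explicit constants.

**Orders of magnitude.** Write $\lesssim$ for inequality up to a constant independent of $T$, $m$ and $h$. For large $T$ we have $1\le w\lesssim T$. We may assume $M\le w$, since otherwise (1) follows from $d(T)\le1$. Then $n\lesssim T/M$. By (C1),

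$$
2^D\iota\,T/w\le\lambda\le2^D\kappa\,T/w.
$$

Also $u\le2^{D_2}$, so $\alpha(u)\lesssim1$ by continuity. Consequently

$$
b\lesssim\frac Mw\Big(\frac Mw+\alpha(v)\Big),\qquad 1+\frac n\lambda\log(1+\lambda)\lesssim\frac wM\,\ell,
$$

$$
s\lesssim M\sqrt{\frac hw},\qquad 1+\frac{2n}{\sqrt\lambda}\lesssim\frac{\sqrt{Tw}}M.
$$

Substituting in (4) gives

$$
d(T)\lesssim\varepsilon+\ell\Big(\frac Mw+\alpha(v)\Big)+\sqrt{Th}\,\beta(m),
$$

which is (1). ∎

## 5. A consequence of removing the sixth term

**Corollary 4.** *Assume (C1)–(C3). Suppose that $w\ge kT^\delta$ for some $k>0$ and $\delta\in(0,1]$, that $\alpha(v)=O(v^q)$ as $v\to0$ for some $q>0$, and that $\beta(t)=O(t^{-\gamma D_2/2})$ as $t\to\infty$ for some $\gamma>1/\delta$. Then $d(T)\to0$.*

*Proof.* Choose $x$ and $y$ with $1/\gamma<x<\delta$ and $0<y<\gamma x-1$. Take $m=\lfloor T^{x/D_2}\rfloor$ and $h=T^y$. Then $\ell=O(\log T)$, $M/w=O(T^{x-\delta})$ and $\sqrt{Th}\,\beta(m)=O(T^{(1+y-\gamma x)/2})$. Every term in (1) therefore tends to zero. ∎

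Corollary 2.B of [7] requires in addition that $\gamma>\frac{1-\delta}{\delta}\cdot\frac{1+q}{q}$. That condition is needed there only to control (2).
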